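# Classifying Dynamic Constraint Satisfaction via Online Matrix-Vector Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite set $\Gamma$ of relations on a finite domain. In the *dynamic constraint satisfaction problem* for $\Gamma$, constraints on $n$ variables are inserted and deleted, and we must report whether the current constraints are satisfiable. The static problem was classified by Bulatov and Zhuk. In the dynamic setting, only particular choices of $\Gamma$ were understood.

We classify all finite $\Gamma$. Henzinger, Krinninger, Nanongkai and Saranurak prove dynamic lower bounds by storing a Boolean matrix in the input and switching its rows and columns with updates. We show that this is the only obstacle to nearly logarithmic update time. If the core of $\Gamma$ has both a Maltsev and a majority polymorphism, then $O(\log n\,(\log\log n)^2)$ expected amortized time suffices. Otherwise $\Gamma$ encodes Online Matrix-Vector Multiplication (OMv). It then needs $\Omega((\log n/\log\log n)^2)$ time unconditionally, and $n^{1/2-o(1)}$ time under the OMv conjecture. We also determine when constant time is possible, and we prove corresponding dichotomies for partition functions with pinning and for optimization with arbitrary unary costs.

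## 1 Introduction

A *template* $\Gamma$ consists of a finite domain $A$ and finitely many relations on $A$. A constraint applies one of these relations to a tuple of variables. In the problem Dyn-CSP$(\Gamma)$ we start with $n$ variables and no constraints. An *update* inserts or deletes a constraint, and a *query* asks whether some assignment satisfies all current constraints. Dynamic versions of 2-SAT, Horn-SAT, graph coloring and linear equations over a finite field all have this form.

For the static problem, Schaefer [Sch78] classified the Boolean templates. Feder and Vardi [FV98] asked for a classification of all templates, and Bulatov [Bul17] and Zhuk [Zhu20] provided it. The dynamic question is which templates admit polylogarithmic time per operation. To our knowledge it had not been answered even for Boolean templates.

Both behaviors occur. Bipartiteness can be maintained in polylogarithmic time [HK99, HLT01]. Implications together with unit clauses express $s$-$t$ reachability, which Henzinger et al. [HKNS15] showed to be hard under the following conjecture. In the OMv problem we receive an $N\times N$ Boolean matrix $M$ and then $N$ vectors, and each Boolean product $Mv$ is due before the next vector is revealed.

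**Conjecture 1.1** ([HKNS15]). For no $\epsilon>0$ can OMv be solved in $O(N^{3-\epsilon})$ time with error probability at most $1/3$.

### 1.1 A Classification of Dynamic Problems

We use a word RAM with $\Theta(\log n)$-bit words. An instance is a multiset of at most $\mathrm{poly}(n)$ constraints, and a deletion comes with a pointer to its constraint. An algorithm has *operation time* $t(n)$ if, after polynomial initialization, every sequence of $q$ operations on the initially empty instance takes expected time $O(q\cdot t(n))$. Unless stated otherwise, each query may err with probability $1/3$. Our own algorithms need only nearly linear initialization.

A *polymorphism* of $\Gamma$ is an operation on $A$ that, applied coordinatewise, preserves every relation of $\Gamma$. A ternary operation $f$ is

- *Maltsev* if $f(b,a,a)=f(a,a,b)=b$ for all $a,b$;
- *majority* if $f(b,a,a)=f(a,b,a)=f(a,a,b)=a$ for all $a,b$.

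A template is a *core* if all its unary polymorphisms are bijections. Every template retracts to a core with the same satisfiable instances, so it suffices to classify cores. A *box* is a Cartesian product of subsets of $A$.

**Theorem 1.2.** Let $\Gamma$ be a core.

1. If every relation of $\Gamma$ is a box, then Dyn-CSP$(\Gamma)$ can be solved in $O(1)$ worst-case time per operation.
2. Suppose that some relation is not a box, and that $\Gamma$ has both a Maltsev and a majority polymorphism. Then there is a zero-error algorithm with operation time $O(\log n(\log\log n)^2)$ and a deterministic one with operation time $O(\log^2 n)$. Every zero-error algorithm has operation time $\Omega(\log n)$.
3. If $\Gamma$ lacks one of the two polymorphisms, then every algorithm has operation time $\Omega((\log n/\log\log n)^2)$. Under Conjecture 1.1, none has operation time $O(n^{1/2-\epsilon})$ for any $\epsilon>0$.

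The cases are disjoint, because boxes are preserved by every operation that always returns one of its arguments, and there are Maltsev and majority operations of this kind. The case of a given template can be found by finite search.

| Case | Example | Upper bound | Unconditional lower bound | Under OMv |
|---|---|---|---|---|
| 1 | unit clauses | $O(1)$ | | |
| 2 | bipartiteness | $O(\log n(\log\log n)^2)$ | $\Omega(\log n)$ | |
| 3 | 2-SAT, Horn-SAT, 3-XOR | | $\Omega((\log n/\log\log n)^2)$ | $n^{1/2-o(1)}$ |

**Boolean Satisfiability.** A two-element core avoids case 3 exactly when each of its relations is a conjunction of conditions $x=0$, $x=1$, $x=y$ and $x\ne y$. This follows from facts (R) and (D) in Section 1.3.

**Digraph Homomorphisms.** A digraph with a Maltsev polymorphism also has a majority polymorphism [Kaz11]. Hence, for a fixed digraph $H$, the existence of a homomorphism to $H$ can be maintained in $\log^{1+o(1)}n$ time if and only if the core of $H$ has a Maltsev polymorphism. Directed cycles pass this test. The transitive tournament on three vertices fails it, although its static problem only asks whether a walk of three edges exists.

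**Partition Functions.** Let $\Phi$ be a finite set of functions from powers of $A$ to $\mathbb Q_{\ge0}$. We assume that it contains the indicator of each element of $A$, so that variables can be pinned. A constraint now applies a function of $\Phi$, and a query asks for $Z$, the sum over all assignments of the product of the constraint values. The supports of the functions form a core $\Gamma_\Phi$.

A function is *expressible* if it arises from an instance, in which equalities are allowed, by summing over all variables outside a designated tuple. We call $\Phi$ *balanced* if every expressible $g$, for every split of its arguments into two tuples, satisfies
$$g(a,b)\,g(a',b')=g(a,b')\,g(a',b)\quad\text{whenever all four values are nonzero.}\tag{B}$$

**Theorem 1.3.** Suppose that $\Phi$ is balanced and that $\Gamma_\Phi$ has a Maltsev and a majority polymorphism. Then, for every constant $c$, we can maintain $Z$ within a factor $1+n^{-c}$ in the times of Theorem 1.2(2). For every other $\Phi$, the lower bounds of Theorem 1.2(3) hold for every constant-factor approximation of $Z$.

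**Optimization.** Now let $\Phi$ consist of finitely many cost functions with values in $\mathbb Z\cup\{\infty\}$, together with all unary cost functions. Inserted costs are polynomially bounded or infinite. A query asks for the minimum total cost. Supports consist of the tuples of finite cost, and balance is defined as above with $(\min,+)$ in place of $(+,\times)$.

**Theorem 1.4.** If such a $\Phi$ is balanced and $\Gamma_\Phi$ has a Maltsev and a majority polymorphism, then the minimum can be maintained exactly in the times of Theorem 1.2(2). Otherwise the lower bounds of Theorem 1.2(3) hold.

### 1.2 Discussions

**Dynamic CSP vs. Query Maintenance.** The closest earlier classification is due to Berkholz, Keppeler and Schweikardt [BKS17], who used OMv to prove dichotomies for conjunctive queries under updates; see [WH26] for a recent extension. They fix the source of a homomorphism and update its target. We fix the target and update the source, so one update can change the possible values of arbitrarily distant variables. Among recent papers on changing CSP instances, [BSV26] studies the streaming space of Boolean templates. Katende [Kat26] studies permutation constraints and leaves fully dynamic updates open.

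**Dynamic CSP vs. Static Classifications.** Templates with both polymorphisms are solvable in logarithmic space, through symmetric Datalog [DL08]. That route leads to undirected reachability in a graph where one constraint can create polynomially many edges, so it gives no fast updates.

Chen, Valeriote and Yoshida [CVY19] showed that the same two polymorphisms characterize constant-query testability of assignments. Their algorithm, like ours, shrinks domains inductively. Our main algorithmic contribution is a shrinking step whose output changes in only $O(1)$ places per update. Balance comes from the static counting dichotomies [Bul13, DR13, CCL16].

**Remark on the Role of the Conjecture.** The 3SUM and APSP hypotheses were recently refuted [AV26], so we keep track of what is assumed. Only the polynomial lower bounds use Conjecture 1.1. The separation of case 2 from case 3 is unconditional, thanks to a cell-probe bound of Ko [Ko26]. Moreover, operation time $n^\delta$ in case 3 solves OMv in $\tilde O(N^{2+2\delta})$ time after polynomial preprocessing. Any exponent above $2$ for that problem therefore gives a polynomial lower bound for all of case 3.

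### 1.3 Notation

A *pin* is a constraint $x=a$ with $a\in A$. A relation is *definable* if it is the projection, to some tuple of variables, of the solution set of an instance that uses the relations of $\Gamma$, pins and equalities. Maltsev and majority polymorphisms preserve pins and equalities, and hence all definable relations. We use two standard consequences for a definable relation $R$.

- **(R)** Suppose there is a Maltsev polymorphism, and split the coordinates of $R$ into two parts. If $(a',b),(a,b),(a,b')\in R$, then $(a',b')\in R$, as one sees by applying the polymorphism. Thus $R$ is a union of rectangles whose left sides are disjoint and whose right sides are disjoint.
- **(D)** Suppose there is a majority polymorphism. A tuple is in $R$ if and only if, for all coordinates $i\le j$, its projection to $(i,j)$ is in the projection of $R$ to $(i,j)$ [BP75].

Constants in $O(\cdot)$ depend on the template.

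### 1.4 Organization

Section 2 introduces the matrix problem from which we reduce. Section 3 proves the lower bounds of Theorem 1.2, and Section 4 proves its upper bounds. Section 5 treats counting and optimization, and Section 6 lists open problems.

## 2 The Intermediate Problem

We work with the vector-matrix-vector problem of [HKNS15], restricted to unit vectors on the left. This is also a repeated form of Pătraşcu's multiphase problem [Pat10].

**Definition 2.1** (RowMv). We are given an $N\times N$ Boolean matrix $M$ and maintain a vector $v$, initially zero. An operation either flips one bit of $v$ or asks for one entry $(Mv)_i$. An algorithm has *cost* $t$ if, after a polynomial initialization that does not see $M$, reading $M$ and performing $q$ operations takes expected time $O((N^2+q)\,t)$. Each answer may be wrong with probability $1/3$.

We rely on two known results.

**Theorem 2.2** ([HKNS15, Theorem 2.2 of the arXiv version]). If Conjecture 1.1 holds, then it also holds for algorithms that may preprocess $M$ in arbitrary polynomial time.

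**Theorem 2.3** ([Ko26, Theorem 1.1]). There is a distribution over matrices $M$ and sequences of $N^{1/4}$ flips from $0$ to $1$, each followed by a query, with the following property. Every randomized cell-probe data structure with $\Theta(\log N)$-bit cells and error at most $2^{-12}$ per query makes $\Omega(N^{1/4}(\log N/\log\log N)^2)$ probes in expectation. Preprocessing of $M$ is unrestricted and is not counted.

Theorem 2.3 does not immediately cover our notion of amortization, because an algorithm could use credit saved while reading $M$. As in [HKNS15], we deal with this by undoing updates and repeating.

**Lemma 2.4.** If RowMv has an algorithm of cost $t$, then $t=\Omega((\log N/\log\log N)^2)$. Moreover, OMv can then be solved in $\tilde O(N^2t)$ time after polynomial preprocessing.

*Proof.* For the first claim, reduce the error to $2^{-12}$ by taking the majority of $O(1)$ copies. Draw $M$ from the distribution of Theorem 2.3 and run $N^2$ rounds. Each round independently draws an operation sequence conditioned on $M$, executes it, and then resets $v$ to zero. There are $O(N^{9/4})$ operations, so some round has expected cost $O(N^{1/4}t)$. Everything before that round is a randomized preprocessing of $M$. Theorem 2.3 therefore applies to the round and gives the bound.

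For the second claim, each vector requires at most $N$ flips and $N$ queries. We take the majority of $O(\log N)$ copies and abort if the running time exceeds a large constant times its expectation. ∎

## 3 Hardness for Dynamic Constraint Satisfaction

Throughout this section $\Gamma$ is a core. Our reductions first build a fixed instance that stores $M$ and afterwards change only pins. The next lemma adapts the usual simulation of constants in cores [BJK05] so that a pin can be deleted.

**Lemma 3.1.** A fixed instance over definable relations, together with a changing set of pins, can be simulated in Dyn-CSP$(\Gamma)$. The size grows by a constant factor, and each change of a pin costs $O(1)$ updates.

*Proof.* Replace each fixed constraint by its definition, using fresh auxiliary variables, and contract the resulting equalities. Add a variable $z_a$ for each $a\in A$. For each tuple $(a_1,\dots,a_k)$ of each relation $R$ of $\Gamma$, add the constraint $R(z_{a_1},\dots,z_{a_k})$. In any solution $s$, the map $\alpha(a)=s(z_a)$ is then a unary polymorphism, and hence an automorphism.

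To pin $x$ to $a$, insert a second copy of these constraints with $x$ in place of $z_a$. In a solution, the map that sends $a$ to $s(x)$ and every $b\ne a$ to $\alpha(b)$ is again a bijection. This forces $s(x)=\alpha(a)$, so $\alpha^{-1}\circ s$ satisfies the pinned instance. Conversely, a solution of the pinned instance extends by setting $z_a=a$. ∎

### 3.1 Lower Bounds from Missing Polymorphisms

Define two tuples $\mathbf 0,\mathbf 1\in A^{A\times A}$ by $\mathbf 0_{(a,b)}=a$ and $\mathbf 1_{(a,b)}=b$. A *block* is a tuple of $|A|^2$ variables. Let $f$ range over the ternary polymorphisms with $f(a,a,a)=a$ for all $a$, and put
$$R=\{(f(\mathbf 1,\mathbf 0,\mathbf 0),\,f(\mathbf 0,\mathbf 0,\mathbf 1))\},\qquad U=\{(f(\mathbf 1,\mathbf 0,\mathbf 0),\,f(\mathbf 0,\mathbf 1,\mathbf 0),\,f(\mathbf 0,\mathbf 0,\mathbf 1))\}.$$
Both relations are definable. Indeed, the operations $f$ are the solutions of an instance with one variable for each element of $A^3$, and $R$ and $U$ are projections of its solution set. Taking for $f$ the three projections shows that
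$$(\mathbf 1,\mathbf 0),(\mathbf 0,\mathbf 0),(\mathbf 0,\mathbf 1)\in R,\qquad (\mathbf 1,\mathbf 0,\mathbf 0),(\mathbf 0,\mathbf 1,\mathbf 0),(\mathbf 0,\mathbf 0,\mathbf 1)\in U.$$
Also, $(\mathbf 1,\mathbf 1)\in R$ if and only if some $f$ is Maltsev, and $(\mathbf 0,\mathbf 0,\mathbf 0)\in U$ if and only if some $f$ is a majority operation.

**No Maltsev Polymorphism.** Here the bipartite graph of $M$ can be used directly, as in [HKNS15, BKS17].

**Lemma 3.2.** If $\Gamma$ has no Maltsev polymorphism, then RowMv reduces to Dyn-CSP$(\Gamma)$ on an instance of size $O(N^2)$, with $O(1)$ operations per flip or query.

*Proof.* Take a block $X_i$ for each row and a block $Y_j$ for each column. Add $R(X_i,Y_j)$ whenever $M_{ij}=1$. Keep $Y_j$ pinned to $\mathbf 1$ exactly while $v_j=1$. To find $(Mv)_i$, pin $X_i$ to $\mathbf 1$, query, and remove the pin.

If $M_{ij}=v_j=1$ for some $j$, the instance is unsatisfiable, since $(\mathbf 1,\mathbf 1)\notin R$. Otherwise it is satisfied by setting all unpinned blocks to $\mathbf 0$. Now apply Lemma 3.1. ∎

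**No Majority Polymorphism.** When (R) holds, no single constraint can detect a common $1$ in this way. We instead pass a signal along each row.

**Lemma 3.3.** The conclusion of Lemma 3.2 also holds if $\Gamma$ has a Maltsev polymorphism but no majority polymorphism.

*Proof.* Define a relation on three blocks by
$$L(C,Y,C')\iff \exists W\colon\ U(C,Y,W)\wedge U(C',\mathbf 0,W).$$
It contains $(\mathbf 0,\mathbf 0,\mathbf 0)$, with $W=\mathbf 1$. It also contains $(\mathbf 1,\mathbf 0,\mathbf 1)$ and $(\mathbf 0,\mathbf 1,\mathbf 1)$, with $W=\mathbf 0$.

Let $P=\{C: U(C,\mathbf 0,\mathbf 1)\}$, so $\mathbf 0\in P$. Fact (R) gives two further properties.

- If $C\in P$ and $L(C,\mathbf 0,C')$, then $C'\in P$. Indeed, $U$ contains $(C',\mathbf 0,W)$, $(C,\mathbf 0,W)$ and $(C,\mathbf 0,\mathbf 1)$, and therefore $(C',\mathbf 0,\mathbf 1)$.
- We have $\mathbf 1\notin P$. Otherwise $U$ contains $(\mathbf 0,\mathbf 0,\mathbf 1)$, $(\mathbf 1,\mathbf 0,\mathbf 1)$ and $(\mathbf 1,\mathbf 0,\mathbf 0)$, and therefore $(\mathbf 0,\mathbf 0,\mathbf 0)$.

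Take a block $Y_j$ for each column. For each row $i$, take blocks $C_{i,0},\dots,C_{i,N}$, with $C_{i,0}$ pinned to $\mathbf 0$. Add $L(C_{i,j-1},Y_j,C_{i,j})$ if $M_{ij}=1$, and $C_{i,j-1}=C_{i,j}$ otherwise. Keep $Y_j$ pinned to $\mathbf 0$ exactly while $v_j=0$. To find $(Mv)_i$, pin $C_{i,N}$ to $\mathbf 1$, query, and remove the pin.

If $(Mv)_i=0$, then every $Y_j$ used by row $i$ is pinned to $\mathbf 0$. By induction on $j$, every $C_{i,j}$ lies in $P$, so the instance is unsatisfiable.

If $M_{ij}=v_j=1$, set $Y_j=\mathbf 1$ and all other column blocks to $\mathbf 0$. In each row with a $1$ in column $j$, use $\mathbf 0$ before position $j$ and $\mathbf 1$ from position $j$ on. In all other rows use $\mathbf 0$ throughout. This satisfies every constraint, and Lemma 3.1 completes the proof. ∎

**Corollary 3.4.** Theorem 1.2(3) holds.

*Proof.* By Lemmas 3.2 and 3.3, operation time $t(n)$ gives RowMv an algorithm of cost $O(t(n))$ with $N=\Theta(\sqrt n)$. Lemma 2.4 yields the unconditional bound. If $t(n)=O(n^{1/2-\epsilon})$, it also solves OMv in $\tilde O(N^{3-2\epsilon})$ time after polynomial preprocessing. By Theorem 2.2, this contradicts Conjecture 1.1. ∎

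### 3.2 A Logarithmic Lower Bound

Pătraşcu and Demaine [PD06] proved that zero-error dynamic connectivity needs $\Omega(\log n)$ amortized probes per operation, even on graphs with $O(n)$ edges.

**Lemma 3.5.** The lower bound of Theorem 1.2(2) holds.

*Proof.* By (D), a relation that is not a box has a projection $Q$ to two distinct coordinates that is not a box. By (R), the relation
$$E(x,x')\iff\exists y\colon Q(x,y)\wedge Q(x',y)$$
is an equivalence relation on a subset of $A$, with at least two classes. It can be imposed by two constraints of $\Gamma$ and $O(1)$ auxiliary variables.

Represent each vertex of a dynamic graph by a variable and each edge by a copy of $E$, taking auxiliary variables from a pool. To test whether two vertices are connected, pin them to values from different classes, as in Lemma 3.1. The instance is unsatisfiable exactly if they are connected. ∎

## 4 Algorithms for the Remaining Templates

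If all relations are boxes, we count, for each variable and each value, the constraints that exclude this value. We also count the variables whose values are all excluded. This proves Theorem 1.2(1). From now on, $\Gamma$ has a Maltsev and a majority polymorphism.

We repeatedly eliminate the variables with the largest domain. Among these variables, the constraints that preserve all information are bijections. A static algorithm would contract their connected components, but a single deletion could then force us to reattach many other constraints. We therefore leave those constraints where they are. We carry the information they need along a spanning forest and combine it once, at the root of each tree.

### 4.1 Types and Views

A *type* $\tau$ is a definable equivalence relation on a nonempty subset of $A$. Its set of classes is $D_\tau$, and its *size* is $|D_\tau|$. There are $O(1)$ types. A variable of type $\tau$ takes values in $D_\tau$.

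The *lift* of a relation on typed variables is obtained by replacing classes with their elements in all possible ways. We call the relation *definable* if its lift is. Lifting commutes with conjunction and projection. Hence these relations are closed under both operations and satisfy (R) and (D).

A *view* of $\tau$ is a type $\sigma$ each of whose classes is a union of classes of $\tau$. It comes with a partial surjection $\pi_\sigma\colon D_\tau\to D_\sigma$ whose graph is definable. A view is *proper* if $\sigma\neq\tau$, which is the same as $|D_\sigma|<|D_\tau|$.

Let $Q\subseteq D_\tau\times D_{\tau'}$ be nonempty and definable. By (R), it is a union of rectangles with disjoint sides, and we call their number the *rank* of $Q$. The left sides are the classes of the definable relation $Q\circ Q^{-1}$. They therefore form a view of $\tau$, the *left view* of $Q$. The *right view* is defined symmetrically. Both views have size equal to the rank. Membership in $Q$ depends on each argument only through its image in the corresponding view, and it requires that image to be defined.

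A *level-$d$ instance* has variables whose types have size at most $d$. Each constraint is either the symbol FALSE or a nonempty definable binary relation on two variables, which may coincide. By (D), the input is a level-$|A|$ instance: give every variable the type "equality on $A$", and replace each constraint by its binary projections. A level-1 instance is satisfiable exactly if it does not contain FALSE.

### 4.2 Removing One Level

Let $J$ be a level-$d$ instance with $d\ge2$. A variable is *large* if its type has size $d$, and a constraint is *large* if it has rank $d$. All other variables and constraints are *small*. A large constraint is a bijection between the domains of two large variables.

Let $G$ be the multigraph formed by the large variables and large constraints, and let $F$ be a spanning forest of $G$. The *root* of a tree $T$ of $F$ is its variable of least index. Let $S_T$ be the set of values $a$ of the root that extend to an assignment of $T$ satisfying all large constraints on the variables of $T$. This set is definable, and for $a\in S_T$ the extension $s_a$ is unique.

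We now construct a level-$(d-1)$ instance $J'$. Its variables are the small variables of $J$, together with a variable $x[\sigma]$ of type $\sigma$ for every large $x$ and every proper view $\sigma$ of the type of $x$. It has three kinds of constraints.

**(C1) Small constraints.** Copy every FALSE and every other small constraint. In the copy, replace a large argument $x$ by $x[\sigma]$, where $\sigma$ is the left or right view of the constraint, and use the induced relation. This view is proper because the rank is less than $d$. We call $x[\sigma]$ *marked* while it occurs in such a copy.

**(C2) Forest constraints.** Let $\varphi(x,y)$ be an edge of $F$. The bijection $\varphi$ maps the classes of each proper view $\sigma$ of $x$ to the classes of a proper view $\sigma'$ of $y$. Join $x[\sigma]$ and $y[\sigma']$ by the induced bijection.

The map $\sigma\mapsto\sigma'$ is itself a bijection between proper views. Hence these constraints form a forest $F^*$. Each tree of $F^*$ lies over a tree $T$ of $F$ and contains exactly one view variable for every $x\in T$.

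**(C3) Root constraints.** Let $T$ have root $r$. Call a proper view $\sigma$ of $r$ *active* if the tree of $F^*$ containing $r[\sigma]$ has a marked variable. Let $\sigma_1,\dots,\sigma_k$ be the active views, and put
$$Q_T=\{(\pi_{\sigma_1}(a),\dots,\pi_{\sigma_k}(a)) : a\in S_T\text{ and all $k$ values are defined}\}.$$
This relation is definable. If it is empty, add FALSE. Otherwise add all its binary projections on $r[\sigma_1],\dots,r[\sigma_k]$. By (D), they express exactly $Q_T$. If $k=0$ and $S_T\ne\emptyset$, nothing is added.

Let $s$ be a solution of $J$, and let $s'$ be an assignment of $J'$ that satisfies (C1) and (C2). We call them *compatible* if they agree on the small variables of $J$ and $s'(r[\sigma])=\pi_\sigma(s(r))$ for every root $r$ and every active view $\sigma$ of $r$. Let $\iota_T$ be the product of the sizes of the inactive proper views of the root of $T$.

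**Lemma 4.1.**

(a) Given $s'$, the compatible solutions $s$ are obtained exactly as follows. Copy the values of the small variables. Then, independently for each $T$, choose $a\in S_T$ with $\pi_{\sigma_i}(a)=s'(r[\sigma_i])$ for all $i$, and use $s_a$ on $T$.

(b) Each solution $s$ is compatible with exactly $\prod_T\iota_T$ assignments $s'$.

In particular, $J$ is satisfiable if and only if $J'$ is.

*Proof.* Suppose that an assignment $s$ satisfies the edges of $F$, and that $x[\sigma]$ and $y[\sigma']$ lie in one tree of $F^*$. Then $\pi_\sigma(s(x))$ is defined if and only if $\pi_{\sigma'}(s(y))$ is. When they are defined, the two values correspond under the bijections (C2) on the path between them. For one edge this is the definition of (C2), and the general case follows by induction.

(a) Every compatible solution has the stated form. Conversely, an assignment $s$ of that form satisfies the large constraints by the definition of $S_T$. A marked variable $x[\sigma]$ lies in the same tree of $F^*$ as some $r[\sigma_i]$. By the observation above, $\pi_\sigma(s(x))$ is defined and equals $s'(x[\sigma])$. Thus $s$ satisfies each small constraint, because $s'$ satisfies its copy.

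(b) If $x[\sigma]$ is marked, then $\pi_\sigma(s(x))$ is defined, since $s$ satisfies the constraint that marks it. By the observation, the views of $s$ are defined throughout every tree of $F^*$ that has a mark. Compatibility and (C2) force $s'$ to equal these views there, and then (C1) holds. A tree without marks meets no constraint of (C1). If it contains $r[\sigma]$, it has exactly $|D_\sigma|$ assignments satisfying (C2).

Finally, (C3) states precisely that the choices in (a) exist. ∎

### 4.3 Maintaining the Reduction

We use two known tools.

- **Dynamic spanning forests.** A spanning forest can be maintained, together with $O(\log n)$-time connectivity queries, so that each update changes at most two forest edges. The amortized update time is $O(\log^2n)$ deterministically [HLT01]. It is $O(\log n(\log\log n)^2)$ in expectation with zero error, even against an adversary that sees the internal state [HHKPT23]. We write $t_{\rm F}$ for either bound. Parallel edges are stored in a list, one member of which represents the edge, and loops are ignored.
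- **Euler tour trees** [HK99]. These support links, cuts, changes of vertex labels, and commutative aggregates of the labels of a tree, each in $O(\log n)$ time.

**Lemma 4.2.** An update of $J$ can be turned into $O(1)$ updates of $J'$ in amortized time $O(t_{\rm F})$.

*Proof.* We maintain $F$ as a dynamic spanning forest of $G$. Euler tour trees on $F$ give the roots. Euler tour trees on $F^*$ count marks and so give the active views.

To compute $S_T$, we maintain connectivity in the usual label-extended graph. It has a vertex $(x,a)$ for each large variable $x$ and each value $a$ of $x$. Each large constraint $\varphi(x,y)$ contributes the edges from $(x,a)$ to $(y,\varphi(a))$. We claim that $a\in S_T$ if and only if $(r,a)$ is not connected to any $(r,b)$ with $b\neq a$.

If $a\in S_T$, then no edge leaves the set $\{(x,s_a(x)):x\in T\}$, which proves one direction. If $a\notin S_T$, extend $a$ along the edges of $T$ to an assignment $s$. Some large constraint $\varphi(x,y)$ is violated. Then $(r,a)$ is connected to $(y,\varphi(s(x)))$, where $\varphi(s(x))\ne s(y)$. Following the bijections on the tree path from $y$ to $r$ leads to a vertex $(r,b)$ with $b\ne a$. This proves the claim, so $Q_T$ can be computed with $O(1)$ queries.

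An update of $J$ changes at most one constraint of (C1), at most two marks, and $O(1)$ edges of $F$, of $F^*$ and of the label-extended graph. The root constraints can change only for trees that contain an argument of the updated constraint, before or after the update. There are at most four such trees. We delete their old root constraints and insert the new ones. Initially both $J$ and $J'$ have no constraints. ∎

**Corollary 4.3.** The upper bounds of Theorem 1.2(2) hold. Moreover, while the instance is satisfiable, we can report the value of any variable in $O(\log n)$ time, so that all answers between two updates come from one solution.

*Proof.* Apply Lemmas 4.1 and 4.2 for $d=|A|,\dots,2$. Each level multiplies the numbers of variables and updates by a constant. At level 1 we count the FALSE constraints.

For the value of a small variable, we recurse. For a large variable $x$, we recursively find the values of the active views at its root $r$ and choose the least $a$ allowed by Lemma 4.1(a). We return the value $b$ for which $(x,b)$ is connected to $(r,a)$. ∎

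This completes the proof of Theorem 1.2.

## 5 Counting and Optimization

### 5.1 Hardness

If $\Gamma_\Phi$ lacks one of the two polymorphisms, Corollary 3.4 applies, because a multiplicative approximation tells us whether $Z=0$. It remains to consider unbalanced $\Phi$.

**Lemma 5.1.** If $\Phi$ is not balanced, then for every constant $c\ge2$, RowMv reduces to maintaining a $c$-approximation of $Z$. The instance has size $O(N^2)$, and each flip or query takes $O(1)$ operations.

*Proof.* Let $g,a,a',b,b'$ violate (B), and put
$$\lambda=\frac{g(a,b)\,g(a',b')}{g(a,b')\,g(a',b)}\neq1,\qquad \mu=\frac{g(a',b)}{g(a,b)}.$$
After replacing $g$ by a constant power, we may assume that $\lambda\notin[c^{-5},c^5]$.

Take tuples of variables $X_i$ and $Y_j$. For each $M_{ij}=1$, add a copy of the instance that expresses $g(X_i,Y_j)$, and contract equalities. Pin every $X_i$ to $a$. Pin $Y_j$ to $b$ if $v_j=0$, and to $b'$ otherwise.

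Changing the pin of $X_i$ to $a'$ multiplies $Z$ by $\mu^{d_i}\lambda^{e}$. Here $d_i$ is the number of ones in row $i$, and $e=|\{j:M_{ij}=v_j=1\}|$. Two queries determine this ratio within a factor $c^2$, where we take medians of $O(1)$ copies to control the error. Comparing with a precomputed approximation of $\mu^{d_i}$ decides whether $e=0$. We then restore the pin. ∎

The lower bounds of Theorem 1.3 now follow as in Corollary 3.4.

### 5.2 The Algorithm

Assume that $\Phi$ is balanced and that $\Gamma_\Phi$ has both polymorphisms. Write $g^{-1}$ for the function that equals $1/g$ on the support of $g$ and is zero elsewhere. Let $\mathcal F$ be the closure of $\Phi$ under expressibility and $g\mapsto g^{-1}$. The following lemma is a standard interpolation argument.

**Lemma 5.2.** Every function in $\mathcal F$ satisfies (B).

*Proof.* By induction, it suffices to show that a balanced set stays balanced when we add $g^{-1}$ for one expressible $g$. Let $h$ be expressed using $g^{-1}$, and let $h_m$ be obtained by using $g^m$ in its place. The support of $h_m$ does not depend on $m$.

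Fix four points of this support as in (B). The difference of the two sides of (B) for $h_m$ has the form $\sum_i c_i\lambda_i^m$ with distinct $\lambda_i>0$. It vanishes for all $m\geq1$, since $h_m$ is then expressible. By the Vandermonde determinant, all $c_i$ are zero. Hence the difference also vanishes for $m=-1$. ∎

The supports of functions in $\mathcal F$ are definable. Conversely, every definable relation is the support of an expressible $g$, so its indicator $g\cdot g^{-1}$ lies in $\mathcal F$.

Call a function of typed variables *admissible* if its lift to $A$, extended by zero, lies in $\mathcal F$. Admissible functions satisfy (B) and are closed under products and reciprocals. They are also closed under summing out a variable. Indeed, we can sum the lift over $A$ after dividing by the size of the class, and that size is a unary function in $\mathcal F$.

The next lemma is the factorization of Cai, Chen and Lu [CCL16], with the added observation that the factors are admissible.

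**Lemma 5.3.** Let $h(y_1,\dots,y_k)$ be admissible, with $k\ge1$. There are admissible unary functions $w_1,\dots,w_k$ such that $h=\prod_i w_i(y_i)$ on the support of $h$. For bounded $k$, they can be computed from the table of $h$ with $O(1)$ additions, multiplications and divisions.

*Proof.* Let $h_i$ be the marginal of $h$ on $(y_1,\dots,y_i)$, and let $u_i$ be its marginal on $y_i$. For $i\ge2$, regard $h_i$ as a matrix with rows $(y_1,\dots,y_{i-1})$ and columns $y_i$. By (R), its support is a union of rectangles with disjoint sides. By (B), it has rank one on each of them.

Let $m_i(y)$ be the sum of $u_i(y')$ over the columns $y'$ in the same rectangle as $y$. This function is admissible, because lying in the same rectangle is a definable relation. An entry of a positive rank-one matrix equals its row sum times its column sum divided by the total sum. Hence, on the support,
$$h_i=h_{i-1}\cdot u_i(y_i)/m_i(y_i).$$
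Take $w_1=u_1$, and $w_i=u_i\cdot m_i^{-1}$ for $i\ge 2$. ∎

*Proof of the upper bound in Theorem 1.3.* We allow a level-$d$ instance to carry a multiset of admissible unary weights on each variable. Let $w_x$ be the product of the weights on $x$, and let $Z(J)$ be the total weight of the solutions of $J$. By (D) and Lemma 5.3, each input constraint becomes $O(1)$ binary constraints and weights.

We keep (C1) and (C2), and we copy the weights of small variables. For a tree $T$ with active views $\sigma_1,\dots,\sigma_k$, put
$$h_T(y_1,\dots,y_k)=\sum_{\substack{a\in S_T\\ \pi_{\sigma_i}(a)=y_i\text{ for all }i}}\ \prod_{x\in T}w_x(s_a(x)).$$
This function is admissible, as it is built from admissible functions by products and sums. In (C3) we use the support of $h_T$ in place of $Q_T$, and we put the factors from Lemma 5.3 on the variables $r[\sigma_i]$. Let $c_T=1/\iota_T$ if $k\ge1$, and $c_T=h_T/\iota_T$ if $k=0$.

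Now sum the weight of $s$ over all compatible pairs $(s,s')$. Parts (a) and (b) of Lemma 4.1 evaluate this sum in two ways and give
$$Z(J)=Z(J')\cdot\prod_T c_T .$$
At level 1, $Z$ is the product of all weights, or zero if FALSE is present.

For the updates, we keep each product $w_x$, the product of the $c_T$, and the product at level 1 in balanced binary trees. We also keep Euler tour trees on the edges of the label-extended graph that lie over $F$, and we label $(x,a)$ by $w_x(a)$. The inner product in the definition of $h_T$ is then the aggregate of the tree containing $(r,a)$. As in Lemma 4.2, an update affects $O(1)$ trees $T$ and causes $O(1)$ updates of $J'$.

It remains to bound the precision. Every number is computed from nonnegative constants by additions, multiplications and divisions, so zeros are represented exactly. Aggregates are recomputed from their children, so errors do not accumulate over time. Each stored number is given by a formula of polynomial size in the weights entering its level. As there are $O(1)$ levels, it is also given by such a formula in the input constants.

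Thus all nonzero values lie between $2^{-\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$. With $b$-bit mantissas, the logarithm of a value has error at most $\mathrm{poly}(n)\,2^{-b}$. Floating-point numbers of $O(\log n)$ bits therefore suffice. ∎

### 5.3 Optimization

*Proof of Theorem 1.4.* Read minimum for sum, addition for multiplication, and subtraction for division. If a polymorphism is missing, Corollary 3.4 applies, since the minimum is finite exactly when the instance is satisfiable. If $\Phi$ is unbalanced, the construction of Lemma 5.1 changes the exact minimum by $d_i\mu+e\lambda$ with $\lambda\ne0$, which reveals $e$.

For the algorithm, only Lemma 5.2 needs a new proof. The identity in Lemma 5.3 uses just (R) and (B) for the marginals of $h$. So every expressible $g$ equals $\sum_iw_i(y_i)$ on its support, for some integer-valued unary functions $w_i$. All unary costs are available. Hence $g-2\sum_iw_i(y_i)$ is expressible, and it equals $-g$ on the support and $\infty$ elsewhere. The expressible functions are therefore already closed under reciprocals.

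Class sizes and the factors $\iota_T$ are products of sums of units, so they become $0$. All finite numbers are polynomially bounded integers, and the computation is exact. ∎

## 6 Further Discussions: Open Problems

**Exponents in the Hard Case.** Case 3 contains both polynomial-time and NP-hard templates. We prove one lower bound for all of them and do not determine the best update time of each.

**General Costs.** Theorem 1.4 needs all unary costs in order to negate an expressible function. A classification for arbitrary sets of cost functions would have to avoid this step. Theorem 1.3 likewise assumes that pins are available.

**Partially Dynamic Problems.** Our hardness proofs both insert and delete pins. With insertions alone, some templates of case 3 become easy: unit propagation maintains Horn-SAT in constant amortized time. We do not know where the boundary lies in that setting.

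## References

- [AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
- [BJK05] A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.*, 2005.
- [BKS17] C. Berkholz, J. Keppeler, N. Schweikardt. Answering conjunctive queries under updates. PODS 2017.
- [BP75] K. Baker, A. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.*, 1975.
- [BSV26] A. Bandekar, A. Sharma, S. Velusamy. A new characterization of streaming decidability of Boolean CSPs under deletions. arXiv:2611.07309.
- [Bul13] A. Bulatov. The complexity of the counting constraint satisfaction problem. *J. ACM*, 2013.
- [Bul17] A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.
- [CCL16] J.-Y. Cai, X. Chen, P. Lu. Nonnegative weighted #CSP: an effective complexity dichotomy. *SIAM J. Comput.*, 2016.
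- [CVY19] H. Chen, M. Valeriote, Y. Yoshida. Constant-query testability of assignments to constraint satisfaction problems. *SIAM J. Comput.*, 2019.
- [DL08] V. Dalmau, B. Larose. Maltsev + Datalog → symmetric Datalog. LICS 2008.
- [DR13] M. Dyer, D. Richerby. An effective dichotomy for the counting constraint satisfaction problem. *SIAM J. Comput.*, 2013.
- [FV98] T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.*, 1998.
- [HHKPT23] S.-E. Huang, D. Huang, T. Kopelowitz, S. Pettie, M. Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. *TheoretiCS*, 2023.
- [HK99] M. Henzinger, V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. *J. ACM*, 1999.
- [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015; arXiv:1511.06773.
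- [HLT01] J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM*, 2001.
- [Kat26] R. Katende. Contextual fraction on permutation gain graphs: exact algorithms, query lower bounds, and dynamic maintenance. arXiv:2607.16037.
- [Kaz11] A. Kazda. Maltsev digraphs have a majority polymorphism. *European J. Combin.*, 2011.
- [Ko26] Y. K. Ko. Amortized cell-probe lower bounds for dynamic Boolean problems. arXiv:2611.11508.
- [Pat10] M. Pătraşcu. Towards polynomial lower bounds for dynamic problems. STOC 2010.
- [PD06] M. Pătraşcu, E. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.*, 2006.
- [Sch78] T. Schaefer. The complexity of satisfiability problems. STOC 1978.
- [WH26] Q. Wang, X. Hu. Answering conjunctive queries with aggregations under updates. arXiv:2607.23881.
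- [Zhu20] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM*, 2020.
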